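# Spectral Stability of Periodic Wave Patterns in a Derivative Nonlinear Schrödinger System with Quintic Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spectral stability of periodic travelling waves of arbitrary amplitude is studied for a non-integrable derivative nonlinear Schrödinger equation with cubic and quintic terms. When the quintic term is sufficiently defocusing, the classification is complete: a wave is stable at all Floquet exponents if and only if its four modulation speeds are real and finite. For arbitrary coefficients, a 2×2 matrix built from the two integrals of motion gives a criterion that is necessary and sufficient outside an explicit exceptional class. Both elliptic families of Rogers, Malomed, Li and Chow are settled at every modulus. The dn waves are stable precisely above an explicit threshold in the self-steepening, and the waves with envelope √dn are stable only on one explicit curve. For a focusing quintic term, unstable waves are exhibited that pass both the modulational and the co-periodic test.

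# 1. Introduction

Nonlinear Schrödinger (NLS) equations describe wave envelopes in optics and hydrodynamics. At high intensity, a quintic term and self-steepening must be added to the Kerr nonlinearity, and integrability is then lost in general. Rogers, Malomed, Li and Chow[1] used two integrals of motion to reduce the travelling waves of this model to elliptic functions. They gave two explicit periodic families, together with pulses, fronts and dark solitons. Stability was examined numerically, for pulses only. A rigorous theory for pulses has since been developed.[2,3]

Periodic waves are harder, because every Floquet exponent must be controlled. In integrable cases the spectrum can be computed from the Lax pair. This has been done for the defocusing cubic equation[4] and for the cubic derivative equation.[5,6] Other results concern small amplitudes[7] or perturbations with the period of the wave.[8]

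For non-integrable equations, the closest earlier work is that of Benzoni-Gavage, Mietka, Noble and Rodrigues,[9,10] Leisman *et al.*,[11] and Audiard and Rodrigues.[12] There the Hessian of an action integral yields co-periodic criteria, and shows that hyperbolicity of Whitham's modulation system is necessary for stability. These tests concern small Floquet exponents only. Proving stability at large amplitude was singled out as an open problem in ref. 9. Courant[13] has recently shown that hyperbolicity alone can miss a co-periodic instability.

The purpose of this paper is to decide stability at all Floquet exponents, without integrability or smallness. The main result, Theorem 2, shows that the modulational test is exact for every periodic wave when the quintic term is sufficiently defocusing. It rests on a criterion valid for all coefficients, Theorem 1. The periodic families of ref. 1 are then classified, and an example shows that some restriction on the coefficients is needed in Theorem 2.

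# 2. Formulation

The equation is

$$i\Psi_t+\hat\lambda\Psi_{xx}+\hat\mu|\Psi|^2\Psi+i\hat\alpha|\Psi|^2\Psi_x+\hat\nu|\Psi|^4\Psi=0. \tag{1}$$

Rescaling, and if necessary reversing, $t$ gives $\hat\lambda=1$. This is assumed except where $\hat\lambda$ is displayed. Put $\Psi=U(x-ct)\exp[i(cx/2-c^2t/4+\Omega t)]$, $\Sigma=|U|^2$ and $\tilde\mu=\hat\mu-\hat\alpha c/2$. Then

$$U''+i\hat\alpha\Sigma U'+(\tilde\mu\Sigma+\hat\nu\Sigma^2-\Omega)U=0 .$$

The two integrals of ref. 1 are

$$R:=-\operatorname{Im}(\bar UU')=\Im+\frac{\hat\alpha}{4}\Sigma^2,\qquad V:=|U'|^2=2\mathsf H+\Omega\Sigma-\frac{\tilde\mu}{2}\Sigma^2-\frac{\hat\nu}{3}\Sigma^3, \tag{2}$$

and they give $\Sigma'^2=Q(\Sigma):=4(\Sigma V-R^2)$.

A *periodic wave* is a solution for which $\Sigma$ oscillates, with period $L$, between consecutive simple roots $0\le\Sigma_-<\Sigma_+$ of $Q$. Take $\Sigma(0)=\Sigma_-$, and write $I=[\Sigma_-,\Sigma_+]$ and $\omega=(\Sigma_+-\Sigma)(\Sigma-\Sigma_-)$.

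**The test matrix**

Define

$$\mathsf W(x)=\frac4{Q}\begin{pmatrix}\Sigma&R\\R&V\end{pmatrix}. \tag{3}$$

This matrix is even and $L$-periodic. It is positive definite between the turning points $x_0\in\frac L2\mathbb Z$. Near each of these it equals $ee^T/(x-x_0)^2$ plus an even analytic function, for some vector $e\ne0$.

With f.p. denoting Hadamard's finite part, set

$$M[p]=\text{f.p.}\!\int_0^Lp(\Sigma)\,\mathsf W\,dx,\qquad M(s)=M[(\Sigma-s)^2],\qquad M(\infty)=M[1], \tag{4}$$

$$\mathbb M=\begin{pmatrix}M[1]&M[\Sigma]\\M[\Sigma]&M[\Sigma^2]\end{pmatrix},\qquad \mathbb S=\begin{pmatrix}0&\mathsf J\\-\mathsf J&0\end{pmatrix},\qquad \mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The entries are complete elliptic integrals, and $\mathbb M$ plays the role of the action Hessian.[9–12] Two facts are used repeatedly.

(F1) $M[\omega]>0$, since $\omega$ cancels both poles.

(F2) Each of $M(\Sigma_\pm)$ has a positive direction. One pole is cancelled, and the other is absent in the direction orthogonal to its vector $e$.

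Two integrations by parts also give

$$\text{f.p.}\!\int_I\phi\,\omega^{-3/2}d\Sigma=-\frac{4}{(\Sigma_+-\Sigma_-)^2}\int_I\phi''\,\omega^{1/2}d\Sigma. \tag{5}$$

**The linearized problem**

Identify $\mathbb C$ with $\mathbb R^2$ and $i$ with $\mathsf J$. A perturbation $w(x)e^{\sigma t}$ of $U$ satisfies

$$\sigma\mathsf Jw=\mathcal Lw,\qquad \mathcal L=-\mathcal D^2+\mathsf B(x),\qquad \mathcal D=\partial_x+\tfrac12\hat\alpha\Sigma\mathsf J,$$

with $\mathsf B$ symmetric. The profile obeys $U(x+L)=e^{\Theta\mathsf J}U(x)$ for some real $\Theta$. By Floquet theory, $\sigma$ lies in the $L^2(\mathbb R)$ spectrum exactly when there is a solution $w\neq0$ with $w(x+L)=\zeta e^{\Theta\mathsf J}w(x)$, where $\zeta=e^{i\xi}$ and $\xi$ is real.

Let $\Phi$ have columns $U'$ and $\mathsf JU$. Then $\mathcal L\Phi=0$, $\det\Phi=\Sigma'/2$ and $\Phi^T\Phi=\mathsf W^{-1}$. The first integral in eq. (2) makes $\Phi^T\mathcal D\Phi$ symmetric. Jacobi's classical substitution $\psi=\Phi^{-1}w$, $Y=\Phi^T\mathcal Dw-(\mathcal D\Phi)^Tw$ therefore yields

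$$\psi'=\mathsf WY,\qquad Y'=-\frac\sigma2\,\Sigma'\,\mathsf J\psi. \tag{6}$$

Here $Y$ is analytic, $\psi$ has at most simple poles, and both have the multiplier $\zeta$.

Write $A(v,v')=v^*Av'$ and $A[v]=A(v,v)$. The energy of an eigenfunction is

$$\mathcal N=\int_0^Lw^*\mathcal Lw\,dx=\text{f.p.}\!\int_0^L\mathsf W[Y]\,dx. \tag{7}$$

It is real, and it equals $\sigma$ times the imaginary number $\int w^*\mathsf Jw$. Hence $\mathcal N=0$ whenever $\operatorname{Re}\sigma\ne0$.

**The main results**

Four properties of a periodic wave will be compared.

- **(S)** The spectrum lies on the imaginary axis, that is, the wave is spectrally stable.
- **(W)** All eigenvalues of $\mathbb{SM}$ are real and nonzero.
- **(N)** $M(s)\le0$ for some $s\in\mathbb R\cup\{\infty\}$ outside $I$.
- **(P)** $M(s)\ge0$ for some $s\in I$.

By eq. (13) below, (W) says that the four modulation speeds are real and finite. For $\hat\alpha=0$ and nonvanishing waves, these are Whitham's characteristic speeds in the frame of the wave.[12]

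**Theorem 1.** *For all coefficients and every periodic wave,*

$$(\mathrm N)\Rightarrow(\mathrm S)\Rightarrow(\mathrm W)\Rightarrow(\mathrm N)\ \text{or}\ (\mathrm P).$$

*In particular, (S), (W) and (N) are equivalent whenever (P) fails.*

**Theorem 2.** *If $\hat\lambda\hat\nu\le-3\hat\alpha^2/16$, then (S), (W) and (N) are equivalent for every periodic wave.*

The range in Theorem 2 allows any cubic coefficient. It contains the NLS equation with any defocusing quintic term, and the equations supporting the dn waves, fronts and chirped dark solitons of ref. 1.

# 3. The Criterion for General Coefficients

**(N) implies (S)**

Suppose that $\operatorname{Re}\sigma\neq0$ in eq. (6), so that $\mathcal N=0$. For finite $s\notin I$, the replacements

$$\Sigma\to-\frac1{\Sigma-s},\quad \mathsf W\to(\Sigma-s)^2\mathsf W,\quad Y\to\frac Y{\Sigma-s},\quad \psi\to(\Sigma-s)\psi-\frac2\sigma\mathsf JY$$

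preserve eq. (6), the value of $\mathcal N$, the monotonicity of $\Sigma$ on $(0,L/2)$, and the properties of $\mathsf W$ listed after eq. (3). Nothing else is used below. We may thus assume that $\Xi:=-M[1]\ge0$.

*A lower bound for the energy.* Let $J$ be an interval whose ends are not turning points. Put $K_J=\text{f.p.}\int_J\mathsf W$, and let $\Delta$ be the increment of $\psi$ over $J$. Suppose that $J$ contains no turning point, or that it contains one and $K_J$ is indefinite. Then

$$\text{f.p.}\!\int_J\mathsf W[Y]\,dx>K_J^{-1}[\Delta]. \tag{8}$$

Indeed, the difference is $\text{f.p.}\int_J\mathsf W[Z]$, where $Z=Y-K_J^{-1}\Delta$. This $Z$ is nonzero by eq. (6), and it is orthogonal to constants in this form. The first case is then clear.

In the second case, the form is positive on the hyperplane $e^TZ(x_0)=0$. The plane spanned by $Z$ and a constant negative vector therefore contains a positive vector. By orthogonality, $Z$ is positive.

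For $0<a<L/2$ put

$$A_a=\text{f.p.}\!\int_a^{L-a}\mathsf W\,dx,\qquad f_a=\psi(a)-\psi(-a),\qquad g_a=\psi(L-a)-\psi(a).$$

As in (F2), both $A_a$ and $K_{(-a,a)}=-A_a-\Xi$ have a positive direction. All matrices on the segment from $K_{(-a,a)}$ to $-A_a$ are therefore indefinite, and so $K_{(-a,a)}^{-1}\ge-A_a^{-1}$.

For $a<b<L/2$, let

$$K=A_a-A_b>0,\qquad u=\psi(b)-\psi(a),\qquad v=\psi(-a)-\psi(-b).$$

Cut a period at $\pm a$ and $\pm b$, and apply eq. (8) to the four arcs. This gives

$$0=\mathcal N>C:=-A_a^{-1}[f_a]+A_b^{-1}[g_b]+2K^{-1}[u]+2K^{-1}[v]. \tag{9}$$

*A second expression for the energy.* Let $F=\int_0^xf_a\,d\Sigma(a)$ and $G=\int_x^{L/2}g_a\,d\Sigma(a)$. Integrating the second of eqs. (6) over a period gives, for $0<x<L/2$,

$$(\zeta-1)Y(x)=-\frac\sigma2\mathsf J(\zeta F-G),\qquad(\zeta-1)Y(-x)=-\frac\sigma2\mathsf J(F-G).$$

The matrix $\Pi=\frac12[Y(x)Y(x)^*+Y(-x)Y(-x)^*]$ is even about $0$ and $L/2$. Also $A_x'=-2\mathsf W$, while $A_x+\Xi$ is odd about $0$ and $A_x$ is odd about $L/2$. An integration by parts in eq. (7) thus gives

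$$\mathcal N+\Xi[Y(0)]=\int_0^{L/2}\operatorname{tr}(A_x\Pi')\,dx .$$

With $B_a=\mathsf J^TA_a\mathsf J=\operatorname{adj}A_a$, it follows that

$$\frac{4|\zeta-1|^2}{|\sigma|^2}\bigl(\mathcal N+\Xi[Y(0)]\bigr)=\iint_{0<a<b<L/2}T\,d\Sigma(a)\,d\Sigma(b), \tag{10}$$

$$T=\operatorname{Re}\bigl\{2B_b(f_a,f_b)-2B_a(g_b,g_a)+(1+\bar\zeta)(B_b-B_a)(f_a,g_b)\bigr\}.$$

The integrand $T\Sigma'(a)\Sigma'(b)$ is bounded, because the poles of $f$ and $g$ lie along $e$ and are annihilated by the pole of $B$.

*Comparison.* Let $\kappa=-\operatorname{tr}(B_aA_b)$. We show that $\kappa>0$ and

$$T\le\kappa C. \tag{11}$$

A real change of basis leaves $C$ fixed and multiplies $T$ and $\kappa$ by the same positive factor. Since $A_a$ and $A_b$ are indefinite, we may take $K$ to be the identity and

$$A_a=\operatorname{diag}(1+p,-q),\qquad A_b=\operatorname{diag}(p,-1-q),\qquad p,q>0 .$$

Then $\kappa=pq+(1+p)(1+q)$. Write $f_a=(x_1,x_2)$ and $g_b=(y_1,y_2)$. Using $f_b=f_a+u+v$ and $g_a=g_b+u+\zeta v$, and completing squares, one finds

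$$\begin{aligned}\kappa C-T={}&2\kappa\Bigl|u-\frac{B_bf_a-B_ag_b}{2\kappa}\Bigr|^2+2\kappa\Bigl|v-\frac{B_bf_a-\bar\zeta B_ag_b}{2\kappa}\Bigr|^2\\&+\frac{\kappa+q+q^2}{\kappa}\Bigl\{\frac p{1+p}|x_1|^2+\frac{1+p}p|y_1|^2+\operatorname{Re}[(1+\bar\zeta)\bar x_1y_1]\Bigr\}\\&+\frac{\kappa+p+p^2}{\kappa}\Bigl\{\frac{1+q}q|x_2|^2+\frac q{1+q}|y_2|^2+\operatorname{Re}[(1+\bar\zeta)\bar x_2y_2]\Bigr\}.\end{aligned} \tag{12}$$

Every term is nonnegative because $|1+\zeta|\le2$, which proves eq. (11).

By eqs. (9) and (11), $T<0$ throughout. The left side of eq. (10) is nonnegative, so we have a contradiction.

**(S) implies (W)**

This step follows the side-band analysis of refs. 9 and 12. Write $Y=v_0+\Sigma v_1$, with $v_1=-\frac\sigma2\mathsf J\psi$. Equation (6) becomes

$$\begin{pmatrix}v_0\\v_1\end{pmatrix}'=\frac\sigma2\,\mathbb S\begin{pmatrix}\mathsf W&\Sigma\mathsf W\\\Sigma\mathsf W&\Sigma^2\mathsf W\end{pmatrix}\begin{pmatrix}v_0\\v_1\end{pmatrix}.$$

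Let $\mathcal T(\sigma)$ be its monodromy along a line slightly above the real axis. For $\sigma\ne0$ it has the Floquet multipliers of the original problem. The poles have no residues, so $\mathcal T=1+\frac\sigma2\mathbb{SM}+O(\sigma^2)$. Thus

$$\mathcal E(\sigma,\xi):=\det(\mathcal T-e^{i\xi})=\det\Bigl(\frac\sigma2\mathbb{SM}-i\xi\Bigr)+O\bigl((|\sigma|+|\xi|)^5\bigr). \tag{13}$$

A non-real eigenvalue $\eta$ of $\mathbb{SM}$ produces, by Hurwitz's theorem, a zero $\sigma\sim2i\xi/\eta$ off the imaginary axis.

The case $\det\mathbb M=0$ is handled by the usual localization argument for hyperbolic polynomials. If $\mathcal E(\cdot,0)\equiv0$, the wave is unstable. Otherwise $\mathcal E(\cdot,0)$ vanishes at $0$ to order at least five, whereas $\mathcal E(0,\xi)=(1-e^{i\xi})^4$. At least five small zeros then have a product of exact order $\xi^4$. Some Puiseux branch must behave like a nonzero multiple of $\xi^r$ with $0<r<1$. Such a branch cannot be imaginary for both signs of $\xi$.

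**(W) implies (N) or (P)**

Regard $\mathbb M$ and $\mathbb S$ as quadratic forms on the functions $v_0+\Sigma v_1$. Assume first that the eigenvalues are simple. Then $\mathbb R^4=V_+\oplus V_-$, where the planes $V_\pm$ are orthogonal for both forms and $\pm\mathbb S>0$ on $V_\pm$.

The plane $V_+$ is a graph $v_1=Tv_0$, and $T$ has no real eigenvalue. In suitable bases of $\mathbb R^2$ and of the affine functions of $\Sigma$, it follows that $V_\pm=\{\ell_1v\pm\ell_2\mathsf Jv\}$. Orthogonality for $\mathbb M$ reads

$$M[\ell_1^2]-\operatorname{adj}M[\ell_2^2]=\bigl(\operatorname{tr}M[\ell_1\ell_2]\bigr)\mathsf J .$$

The left side is symmetric and the right side antisymmetric, so both vanish. With $\ell_\phi=\ell_1\cos\phi+\ell_2\sin\phi$, this gives

$$M[\ell_\phi^2]=m\,1+T(\phi),\qquad T(\phi)=T_1\cos2\phi+T_2\sin2\phi,\qquad \operatorname{tr}T_j=0. \tag{14}$$

Call the zeros of $\ell_\phi$ and $\ell_{\phi+\pi/2}$ *opposite* points. Since $\omega$ changes sign, $\omega=c_1\ell_\phi^2-c_2\ell_{\phi+\pi/2}^2$ for some $\phi$ and some $c_1,c_2>0$. Of the two corresponding points, one is inside $I$ and one is outside. By (F1),

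$$(c_1+c_2)\|T(\phi)\|<(c_1-c_2)m. \tag{15}$$

Hence $\|T(\phi)\|<|m|$, and $M(s)$ is definite at both points, with the sign of $m$. This gives (N) if $m<0$ and (P) if $m>0$.

Multiple eigenvalues are treated by approximation. In a suitable real basis, $\mathbb{SM}$ is in Jordan form and $\mathbb S$ is a direct sum of signed antidiagonal unit matrices.[14] Insert a small positive subdiagonal in each Jordan block, and shift the blocks slightly. This gives symmetric matrices $\mathbb M_n\to\mathbb M$ for which $\mathbb{SM}_n$ has simple real eigenvalues. Subtracting a small multiple of $\mathbb S$ restores the symmetry of the off-diagonal block.

The argument above applies to $\mathbb M_n$, and we pass to a subsequence on which $m$ has a fixed sign. If $m>0$, the limit satisfies (P). If $m<0$, the limit satisfies (N), since (F2) prevents the outside points from converging to $\Sigma_\pm$. Theorem 1 is proved.

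# 4. The Defocusing Range

Let $\hat\nu\le-3\hat\alpha^2/16$. Suppose that (W) holds and (N) fails, so that $m>0$ in eq. (14) for the approximating matrices. Theorem 2 follows once this is shown to be impossible.

**A symmetric coordinate**

The coefficient of $\Sigma^4$ in $Q$ is $-\frac43\hat\nu-\frac14\hat\alpha^2\ge0$, and $Q(0)\le0$. Besides $\Sigma_\pm$, the quartic therefore has a root in $[-\infty,0]$ and a root in $(\Sigma_+,\infty]$. A Möbius map

$$\Sigma=\text{const}\cdot\frac{1+\alpha y}{1-\beta y},\qquad u^2\le\alpha\le1,\quad|\beta|\le u^2,\quad\alpha+\beta>0, \tag{16}$$

places $\Sigma_\pm$ at $y=\pm1$ and the other roots at $y=\pm u^{-2}$, with $0\le u<1$. In this section $s$ denotes a value of $y$.

Put

$$\Lambda[\phi]=\text{f.p.}\!\int_{-1}^1\frac{\phi\,dy}{[(1-y^2)(1-u^4y^2)]^{3/2}},\qquad\lambda_j=\Lambda[y^j].$$

Up to a positive factor, $M(s)$ is the result of applying $\Lambda$ to $(y-s)^2(1-\beta y)^2Q\mathsf W$.

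The odd moments vanish, and $\lambda_4<0$ by eq. (5). The function $1-u^4y^4$ gives an exact derivative, so $\lambda_0=u^4\lambda_4$. Since $\Lambda[(1-y^2)^2]>0$, the ratio $\theta=\lambda_2/\lambda_4$ exceeds $(1+u^4)/2$, and hence exceeds $u^2$.

The entry $M_{11}(s)$ is a positive multiple of

$$h(s)=h_0(s)-(\theta-u^2)\,g(s), \tag{17}$$

$$h_0=2u^2(\alpha-\beta)s-(u^2-\alpha\beta)(1+u^2s^2),\qquad g=1-2(\alpha-\beta)s-\alpha\beta s^2 .$$

By eq. (16), $h_0\le0<g$ on $[-1/u,0]$, so $h<0$ there. If $u=0$, this interval is read as $(-\infty,0]$.

**Relations among the coefficients of the determinant**

Write $D(s)=\det M(s)=\sum d_js^j$. This is a double integral whose kernel contains

$$\Sigma_1V_2+\Sigma_2V_1-2R_1R_2=\mathcal F(\Sigma_1,\Sigma_2)-\frac{\hat\nu}3\Sigma_1\Sigma_2(\Sigma_1-\Sigma_2)^2 .$$

Here $\mathcal F$ is symmetric, has degree at most two in each variable, and equals $Q/2$ on the diagonal.

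In the coordinate $y$, $\mathcal F$ becomes a combination of $1-(1+u^4)y_1y_2+u^4y_1^2y_2^2$ and $(y_1-y_2)^2$. Because $\lambda_0=u^4\lambda_4$, these contribute nothing to $d_1$, $d_3$ or $d_4-u^4d_0$.

The remaining term contributes a nonnegative multiple of $\mu_0\mu_2-\mu_1^2$, where

$$\mu_j=\Lambda\Bigl[(y-s)^2y^j\,\frac{1+\alpha y}{1-\beta y}\Bigr].$$

Let $t_j=\Lambda[y^{2j}/(1-\beta^2y^2)]$, $\Delta_1=t_1^2-t_0t_2$ and $\Delta_2=t_2^2-t_1t_3$. The coefficients of $s^4$, $s^3$, $s$ and $1$ in $\mu_0\mu_2-\mu_1^2$ are, respectively,

$$\lambda_0(t_1-\alpha^2t_2)-\alpha(\alpha+\beta)\Delta_1,\qquad 2(\alpha+\beta)\Delta_1,$$

$$2\alpha\beta(\alpha+\beta)\Delta_2,\qquad \lambda_4(t_1-\alpha^2t_2)-\beta(\alpha+\beta)\Delta_2 .$$

The differences $a_j=t_j-t_{j+1}$ are moments of a positive density on $[0,1]$, and $t_1<0$ by eq. (5). Since

$$\Delta_1=|t_1|(a_0-a_1)+a_0a_1,\qquad\Delta_2=|t_1|(a_1-a_2)+a_1^2,$$

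we have $\Delta_1>\Delta_2>0$. With $\varrho=\beta\Delta_2/\Delta_1$, there is thus an $\epsilon\ge0$ such that

$$d_3=2\epsilon,\qquad d_1=2\epsilon\alpha\varrho,\qquad d_4-u^4d_0=-\epsilon(\alpha-u^4\varrho). \tag{18}$$

**The position of the roots**

Consider first the approximating matrices. By eq. (14), $\det M[\ell_\phi^2]$ is a constant plus a sinusoid in $4\phi$. Since $m>0$, it is negative wherever $M_{11}<0$. It is positive at the two points found from eq. (15). These are a point $s_*\in(0,1)$ and the point $1/s_*$, because $1-y^2$ is a combination of the corresponding squares.

There are consequently four real roots. Listed along the projective line, starting from $0$, they satisfy

$$0<r_1\le s_*\le r_2\le r_3\le1/s_*\le r_4,\qquad h(r_j)\ge0. \tag{19}$$

The root $r_4$ may lie at or beyond infinity, but not in $[-1/u,0]$. The pairs $(r_1,r_3)$ and $(r_2,r_4)$ are opposite.

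The values of $\omega/(\ell_1^2+\ell_2^2)$ at opposite points have the sum $c_1-c_2$, which is positive by eq. (15). For $u>0$, the point opposite to $-1/u$ therefore lies in $(0,1)$, between $r_2$ and $r_3$.

The limit $D$ is not identically zero, since $h(-1)<0$ and (F2) give $D(-1)<0$. Hence eq. (19) passes to the limit, and $D<0$ on $[-1/u,0]$.

Put $v_j=1/r_j$, so that $v_1\ge1$, $v_2\geq v_3>0$ and $v_4\ge-u$. Then $d_1=|d_0|\sum v_j>0$. By eq. (18), this forces $\epsilon>0$ and $0<\varrho<\beta$. In particular $u>0$. Moreover,

$$0<d_3/|d_0|=v_1v_3(v_2+v_4)+v_2v_4(v_1+v_3).$$

This forces $v_2+v_4\ge0$, and so $d_3\le v_1^2d_1$. Thus $r_1^2\le\alpha\varrho\le\alpha\beta$.

Since $\alpha-\beta\le1-\alpha\beta$, we obtain $g(r_1)\ge(1-\alpha\beta)(1-\sqrt{\alpha\beta})^2\ge0$. Equations (17) and (19) then give

$$h_0(r_1)\ge0. \tag{20}$$

**The contradiction**

Pass to the coordinate $z=(1-uy)/(1+uy)$, and let $z_0=(1-u)/(1+u)$. The roots become $1>z_1\ge z_2\ge z_3\ge z_4$, with $z_2\ge z_0$. Put

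$$S_1=z_1+z_3,\quad P_1=z_1z_3,\qquad S_2=z_2+z_4,\quad P_2=z_2z_4 .$$

Equation (19) gives $S_2\le z(s_*)+z(1/s_*)\le2z_0$.

The involution exchanging opposite points has the form $(z-c_0)(z'-c_0)=\text{const}$. Here $c_0>0$ is the point opposite to $z=\infty$, that is, to $y=-1/u$. Hence $P_1-P_2=c_0(S_1-S_2)\ge0$, and this inequality also survives the limit.

Define

$$\mathsf a=\frac{\alpha-u}{\alpha+u},\qquad\mathsf p=\frac{1-u^3\varrho}{1+u^3\varrho}.$$

Equation (20) can be rewritten as

$$\mathsf a\ge\frac{u-\beta}{u+\beta}\,z_1^2\ge z_0z_1^2 .$$

Let $E_j$ be the elementary symmetric functions of the $z_j$. Expand $D=-\text{const}\cdot(1+uy)^4\prod(z-z_j)$, where the constant is positive. Equation (18) becomes

$$E_1=2\Gamma\mathsf p,\qquad E_3=2\Gamma\mathsf a,\qquad1-E_4=\Gamma(1-\mathsf{ap}),\qquad\Gamma>0. \tag{21}$$

Since $E_1>0$, we have $S_1>0$. Therefore $0<E_3=P_1S_2+P_2S_1\le P_1E_1$, and so $z_3>0$.

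Next, $\Gamma>1$. Indeed, either $E_4\le0$, or all $z_j$ are positive and $E_1E_3\ge16E_4$. In both cases $\Gamma\le1$ would give $\mathsf{ap}>E_4$, contradicting the last relation in eq. (21). Consequently

$$E_3>2z_0z_1^2. \tag{22}$$

If $z_4\le0$, then $E_3\le P_1S_2\le2z_0z_1^2$, which contradicts eq. (22).

Suppose instead that $z_4>0$. Then all $r_j$ lie in $(0,1/u)$, and $s_*>u$. Let $e_j$ be the elementary symmetric functions of the $r_j$. By eq. (18), $e_3/e_1=\alpha\varrho\le u^2$.

The ratio $e_3/e_1$ increases with each root. Evaluating it at $(r_1,s_*,s_*,1/s_*)$ gives

$$r_1s_*(2+s_*^2-u^2)\le2u^4+(2u^2-1)(s_*^2-u^2)\le u^4(2+s_*^2-u^2).$$

Hence $r_1\le u^3$, and $z_1\ge(1-u^4)/(1+u^4)\ge(1+u)^2z_0$. Two cases remain.

*Case $u\ge0.55$.* Here $z_1\ge2.4z_0$. Therefore

$$E_3\le z_1S_2^2+z_2^2z_4\le4z_0^2z_1+\tfrac{32}{27}z_0^3<2z_0z_1^2,$$

contrary to eq. (22).

*Case $u<0.55$.* Equation (20) gives $2r_1\alpha\ge1-\alpha$, so $\alpha\ge(1+2u^3)^{-1}>0.75$. But $e_1\ge2s_*+1/s_*\ge2\sqrt2$, and eq. (18) gives

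$$\alpha=\frac{2(1-u^4e_4)}{e_1}+u^4\varrho\le\frac1{\sqrt2}+u^6<0.74 .$$

All cases are impossible, and Theorem 2 is proved.

# 5. Examples of Periodic Patterns

Let $k\in(0,1)$ be the elliptic modulus and $k'^2=1-k^2$. Let $K$ and $E$ be the complete elliptic integrals.

**Periodic Solutions**

(i) The family $\Sigma=A_0\operatorname{dn}$, eq. (11) of ref. 1, has $\Im=k'A_0/2$, $\tilde\mu=0$ and $4\hat\nu A_0^2/3=1-a^2$, where $a=\hat\alpha A_0/2$. After rescaling $\Psi$ and $x$,

$$Q=-1+2b\Sigma^2-\Sigma^4,\qquad2R=1+a\Sigma^2,\qquad 4V=2(b+a)\Sigma+(a^2-1)\Sigma^3,$$

with $2b=k'+1/k'$ and $\Sigma_\pm=k'^{\mp1/2}$.

Let $m_j=\text{f.p.}\int_I\Sigma^jQ^{-3/2}d\Sigma$. Equation (5), in the variable $\Sigma^2$, gives $m_1=m_3=0$ and $m_2>0$. The inversion $\Sigma\to1/\Sigma$ gives $m_0=m_4$. Put $p=-m_0/m_2$ and $n=-m_5/m_2$. Up to congruence,

$$M(s)=\begin{pmatrix}-2s&(a-p)s^2+1-ap\\(a-p)s^2+1-ap&-2s[2(b+a)-(a^2-1)p]-(a^2-1)n\end{pmatrix}. \tag{23}$$

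As $M_{11}<0$ on $I$, (P) fails, and stability is equivalent to (N).

The integrals $I_j=\int_I\Sigma^jQ^{-1/2}d\Sigma=I_{-j}$ satisfy

$$I_0=2(b+p)m_2,\qquad I_1=nm_2,\qquad I_2=2(1+bp)m_2 .$$

The last of these uses the exact derivative of $\Sigma^3Q^{-1/2}$. Since $I_2>I_0$, we have $p>1$.

Substitute $\Sigma-1/\Sigma=(\Sigma_+-\Sigma_-)\sin\phi$ and put $\mathcal C=(\Sigma+1/\Sigma)/2$. With $\langle\cdot\rangle$ the mean over $\phi$,

$$\gamma:=\frac{p^2-1}n=\frac{I_2^2-I_0^2}{2I_1(bI_0-I_2)}=\langle\mathcal C\rangle\,\frac{\langle\sin^2\phi/\mathcal C\rangle}{\langle\cos^2\phi/\mathcal C\rangle}.$$

The function $\mathcal C$ lies in $[1,\Sigma_+]$ and increases with $\sin^2\phi$. Hence $\gamma\in I$.

Up to an additive constant, $-\det M(s)/s^2$ equals each of

$$(a-p)^2(s^2+s^{-2})+(a^2-1)\bigl[(p^2-1)s^{-2}-2n/s\bigr],$$

$$(ap-1)^2(s^2+s^{-2})+(1-a^2)\bigl[(p^2-1)s^2+2n/s\bigr].$$

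Use the first form if $a^2\ge1$ and the second otherwise. For $s>0$, each bracket has a single critical point, a minimum, at $\gamma$ and $\gamma^{-1/3}$ respectively. Both points lie in $I$. So $-\det M/s^2$ does not decrease as $s$ moves away from $I$. It is positive at $\Sigma_\pm$ by (F2), and therefore (N) fails for $0<s<\infty$.

For $s<0$, (N) fails because $M_{11}>0$. At $s=0$ it would need $ap=1$ and $a^2\ge1$, which is impossible. At $s=\infty$ it holds exactly when $a=p$. Finally, $I_2/I_0=E/(k'K)$ determines $p$.

**Theorem 3.** *The wave $\Sigma=A_0\operatorname{dn}$ of ref. 1 is spectrally stable if and only if*

$$\frac{\hat\alpha A_0}{2\hat\lambda}=\frac{(2-k^2)E-2k'^2K}{k'\,[(2-k^2)K-2E]}. \tag{24}$$

(ii) The family $\Sigma=A_0^2\operatorname{dn}^2$, eq. (14) of ref. 1, has $\Im=0$ and $\hat\nu=-3\hat\alpha^2/16$. Theorem 2 therefore applies. Scale to $A_0=1$, and let $a=\hat\alpha A_0^2/4$ in terms of the original amplitude. Then $I=[k'^2,1]$ and

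$$\tfrac12M(s)=\begin{pmatrix}-c_0&-ac_1\\-ac_1&d-a^2c_2\end{pmatrix},$$

$$c_j=-b_{j+2}+2sb_{j+1}-s^2b_j,\qquad d=E-2sK+s^2E/k'^2 .$$

Here $d>0$ and $b_j=\frac12\,\text{f.p.}\int_I\Sigma^{j-1/2}\omega^{-3/2}d\Sigma$. Explicitly,

$$b_0=\frac{2k'^2K-(2-k^2)E}{k^4k'^2},\qquad b_1=\frac{(2-k^2)K-2E}{k^4},\qquad b_2=k'^2b_0,$$

$$b_3=(2-k^2)b_2-k'^2b_1-E,\qquad b_4=(2-k^2)b_3-k'^2b_2-\frac{2(2-k^2)E-k'^2K}3 .$$

The function $\ell^2\Sigma^{-1/2}$ is strictly convex for every nonzero affine $\ell$. By eq. (5), $c_0>0$ for all $s$, and $c_0c_2-c_1^2$ has a positive leading coefficient.

Thus $M(s)\le0$ exactly when $a^2(c_0c_2-c_1^2)\ge c_0d$. By (F2), $c_0c_2-c_1^2\le0$ at the ends of $I$. The maximum in the following statement is therefore attained and positive.

**Theorem 4.** *The wave $\Sigma=A_0^2\operatorname{dn}^2$ of ref. 1 is spectrally stable if and only if*

$$\frac{|\hat\alpha|A_0^2}{|\hat\lambda|}\ge4\Bigl(\max_{s\notin[k'^2,1]}\frac{c_0c_2-c_1^2}{c_0d}\Bigr)^{-1/2}, \tag{25}$$

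*where $s=\infty$ is allowed. The right side is finite for every $k$. It tends to $4$ as $k\to0$ and to $6$ as $k\to1$.*

Sufficiently strong self-steepening thus stabilizes the dn wave at every modulus. It remains to verify the two limits.

*Small amplitude limit*: As $k\to0$, $b_j\to-\frac\pi4(j-\frac12)(j-\frac32)$. Away from $s=1$, the ratio in eq. (25) tends uniformly to

$$1-\frac{2(s+3)^2}{3s^2+2s+3},$$

whose maximum is $1$.

Near $s=1$, the numerator tends to a positive multiple of $(s-1)^2(s^2-10s-15)$, and so it is concave there. It is nonpositive at the ends of $I$. It is positive at the midpoint, where $M=(k^4/4)M[1]-M[\omega]<0$ for large $a$. Hence it is nonpositive outside $I$ near $s=1$, and this region does not affect the maximum.

*Long wave limit*: As $k\to1$, put $s=k'\tau$. Uniformly in $\tau$, $c_0$ and $d$ equal $(1+\tau^2)(1+o(1))$, while $c_1=2+o(1+\tau^2)$ and $c_2=\frac83+o(1+\tau^2)$. The ratio tends uniformly to

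$$\frac8{3(1+\tau^2)}-\frac4{(1+\tau^2)^2}.$$

Its maximum $4/9$ is attained at $\tau=-\sqrt2$, which lies outside $I$.

**A focusing wave that escapes the local tests**

Take $\hat\alpha=\Im=0$ and $V=(1-\Sigma)(\Sigma+\delta)^2$ with $\delta>0$, so that $\hat\nu=3$. With $U=\sin\phi$, one has $dx=d\phi/(\Sigma+\delta)$ and $\mathsf W=\operatorname{diag}(1/V,1/\Sigma)$.

Put $q=\sqrt{\delta(1+\delta)}$ and $r=s+\delta$. Partial fractions give $M(s)=\pi\operatorname{diag}(h_1,h_2)$, where

$$h_1=\frac1{(1+\delta)q}\Bigl[1-\frac{(1+4\delta)r}{q^2}+\frac{3(1+4\delta+8\delta^2)r^2}{8q^4}\Bigr],\qquad h_2=1-\frac{r^2}{\delta q}.$$

The matrix $\mathbb M$ splits into two corresponding 2×2 blocks $H_1$ and $H_2$. The characteristic polynomial of $\mathbb{SM}$ is

$$\eta^4-\operatorname{tr}(H_2\operatorname{adj}H_1)\,\eta^2+\det H_1\det H_2 .$$

The block $H_2$ is always indefinite. The block $H_1$ is indefinite for $\delta>\delta_0=(\sqrt3-1)/4$.

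At $\delta_0$, $h_1$ has a double root at $r=1/4$. There $h_2>0$, because $(16\delta_0q)^2=8\sqrt3-12>1$. Hence the trace above is positive. For $\delta$ slightly above $\delta_0$, the four eigenvalues are therefore real, distinct and nonzero, and $\mathbb M$ has two negative directions.

Such a wave has no unstable eigenvalue at $\xi=0$. Indeed, for $\sigma\ne0$, periodicity of $(v_0,v_1)$ makes $Y$ orthogonal, in the form (7), to a negative plane of $\mathbb M$. That form is positive on a subspace of codimension two. As in the proof of eq. (8), $\mathcal N>0$, so $\sigma$ is imaginary.

On the other hand, $\det\mathbb M=0$ at $\delta_0$, so that wave is unstable by Theorem 1. By Hurwitz's theorem, the unstable zero of $\mathcal E$ persists for nearby $\delta$. All these properties also persist for small $\Im$ and $\hat\alpha$.

**Theorem 5.** *For $\hat\lambda\hat\nu>0$ there is an open set of spectrally unstable periodic waves that have real, distinct and finite modulation speeds and no unstable co-periodic eigenvalue.*

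# 6. Conclusions

The two integrals of motion that generate the periodic waves of eq. (1) also govern their stability. For $\hat\lambda\hat\nu\le-3\hat\alpha^2/16$, spectral stability at all Floquet exponents is equivalent to the modulational condition (W), and to the sign condition (N) on a 2×2 matrix. For the remaining coefficients, the same is true of every wave that does not satisfy (P). Equations (24) and (25) classify both periodic families of ref. 1.

Two questions are left open. Nonlinear stability has not been addressed. Also, for $\hat\lambda\hat\nu>-3\hat\alpha^2/16$, waves satisfying (W) and (P) but not (N) are not classified here. Theorem 5 shows that this class contains unstable waves, which neither the modulational nor the co-periodic test detects.

# References

1) C. Rogers, B. Malomed, J. H. Li and K. W. Chow: *Propagating wave patterns in a derivative nonlinear Schrödinger system with quintic nonlinearity*, arXiv:1207.2561.

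2) M. Ohta: *Instability of solitary waves for nonlinear Schrödinger equations of derivative type*, SUT J. Math. **50** (2014) 399.

3) M. Hayashi: *Stability of algebraic solitons for nonlinear Schrödinger equations of derivative type: variational approach*, Ann. Henri Poincaré **23** (2022) 4249.

4) N. Bottman, B. Deconinck and M. Nivala: *Elliptic solutions of the defocusing NLS equation are stable*, J. Phys. A **44** (2011) 285201.

5) J. Chen, D. E. Pelinovsky and J. Upsal: *Modulational instability of periodic standing waves in the derivative NLS equation*, arXiv:2009.05425.

6) L. Ling, W. Tang and G.-F. Yu: *Floquet spectra and subharmonic stability of elliptic function solutions for the derivative nonlinear Schrödinger equation*, arXiv:2612.21559.

7) Th. Gallay and M. Haragus: *Stability of small periodic waves for the nonlinear Schrödinger equation*, arXiv:math/0609026.

8) S. Hakkaev, M. Stanislavova and A. Stefanov: *On the stability of periodic waves for the cubic derivative NLS and the quintic NLS*, arXiv:2006.13658.

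9) S. Benzoni-Gavage, P. Noble and L. M. Rodrigues: *Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids*, arXiv:1303.6467.

10) S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues: *Co-periodic stability of periodic waves in some Hamiltonian PDEs*, arXiv:1505.01382.

11) K. P. Leisman, J. C. Bronski, M. A. Johnson and R. Marangell: *Stability of traveling wave solutions of nonlinear dispersive equations of NLS type*, arXiv:1910.05392.

12) C. Audiard and L. M. Rodrigues: *About plane periodic waves of the nonlinear Schrödinger equations*, arXiv:2105.08341.

13) T. Courant: *Instability of two-pulse periodic waves with long wavelength in some Hamiltonian PDEs*, arXiv:2602.17317.

14) I. Gohberg, P. Lancaster and L. Rodman: *Indefinite Linear Algebra and Applications* (Birkhäuser, Basel, 2005), Chap. 6.
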